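\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{discussion}[thm]{}
\newtheorem*{structure}{Structure of the article and outline of the proof}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\renewcommand{\phi}{\varphi}
\def\B{\mathcal{B}}
\def\CB{\mathcal{CB}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title{Split hairs as one-sided limits}
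\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pardo-Sim\'on showed that, for a large class of transcendental entire functions with escaping critical values, the dynamics on the Julia set is a quotient of the dynamics on a Cantor bouquet whose hairs have been doubled. We give a short proof that uses no orbifold metrics, external addresses or homotopy classes of rays. The semiconjugacy is defined by path lifting on the hairs that avoid the postsingular set, and by one-sided limits on the countably many others. A single counting estimate gives both the convergence of the construction and the landing of all dynamic rays. The quantitative separation assumption on the postsingular set turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

If the Julia set of a polynomial is connected and locally connected, then all external rays land, and the landing map exhibits the dynamics on the Julia set as a quotient of angle multiplication on the circle. If instead a critical point escapes, then some rays run into precritical points. Only countably many do, and each of them has two preferred continuations, namely the limits of the unbroken rays on its left and on its right; see \cite[Appendix~A]{GM}. We show that this point of view leads to a short proof of a theorem of Pardo-Sim\'on \cite{Split} on transcendental entire functions.

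For such a function $f$, let $S(f)$ be the closure of the set of critical and asymptotic values, let $P(f)$ be the closure of the forward orbit of $S(f)$, and let $I(f)$ be the set of points whose orbits tend to infinity. We work in the \emph{Eremenko--Lyubich class} $\B$, defined by the condition that $S(f)$ is bounded. The role of external rays is taken by the following curves, from \cite[Definition~2.2]{RRRS}.

\begin{defn}[Ray tails and dynamic rays]
A curve $\gamma\colon[t_0,\infty)\to\C$ is a \emph{ray tail} of $f$ if each of the curves $f^n\circ\gamma$, $n\geq0$, is injective and tends to infinity, and $f^n\circ\gamma\to\infty$ uniformly as $n\to\infty$. A \emph{dynamic ray} is a curve $\gamma\colon(0,\infty)\to\C$ that is maximal with the property that all its restrictions to intervals $[t,\infty)$ are ray tails. It \emph{lands} if $\gamma(t)$ has a limit in $\C$ as $t\to0$.
\end{defn}

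A map $g\in\B$ is of \emph{disjoint type} if its Fatou set $F(g)$ is connected and contains $P(g)$ as a compact subset. Every $f\in\B$ is quasiconformally equivalent to such a map, for instance to $g=\lambda f$ with $\lambda\neq0$ small. Rempe \cite{Rigidity} proved that $f$ and $g$ are conjugate on the orbits that stay near infinity and, when $f$ is hyperbolic, that this conjugacy extends to a semiconjugacy between the Julia sets $J(g)$ and $J(f)$. The second result was generalized to other maps with bounded postsingular set in \cite{Mih,ARS}. In \cite{Split}, critical values are allowed to escape, within the following class.

\begin{defn}[Postcritically separated maps, {\cite[Definitions 2.1 and 2.3]{Orb}}]
A map $f\in\B$ is \emph{postcritically separated} if $P(f)\cap F(f)$ is compact and $P_J:=P(f)\cap J(f)$ is discrete. It has \emph{bounded criticality} if $J(f)$ contains no asymptotic value and the local degree of $f$ is bounded on $J(f)$. A map with both properties is \emph{strongly postcritically separated} if, in addition, the number of critical points on an orbit in $J(f)$ is uniformly bounded and, for some $\epsilon>0$,
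\begin{equation}\label{eq_sep}
|z-w|\geq\epsilon\max\{|z|,|w|\}\quad\text{whenever } z,w\in P_J,\ z\neq w.
\end{equation}
\end{defn}

(The restatement in \cite[Definition~4.1]{Split} leaves the discreteness of $P_J$ implicit. It follows from \eqref{eq_sep} away from the origin, and it is used in \cite[Lemma~6.4]{Split}.)

The class $\CB$ consists of those $f\in\B$ for which $J(\lambda f)$ is a \emph{Cantor bouquet} when $\lambda$ is small; see Definition~\ref{def_brush}. By \cite{BJR}, it contains all finite compositions of maps of finite order in $\B$. Let $f\in\CB$, and let $g$ be any disjoint type map that is quasiconformally equivalent to $f$ and has a Cantor bouquet as its Julia set. The corresponding \emph{model space} for $f$ is $J(g)_\pm:=J(g)\times\{-,+\}$, with a topology in which each of the two copies of a hair is approached from one side only; see \S\ref{sec_model}. Set $\tilde g(z,\ast):=(g(z),\ast)$ and $I(g)_\pm:=I(g)\times\{-,+\}$.

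\begin{thm}[The semiconjugacy]\label{thm_intro}
Let $f\in\CB$ be postcritically separated with bounded criticality, and let $J(g)_\pm$ be a model space for $f$. Then there is a continuous surjection $\phi\colon J(g)_\pm\to J(f)$ with
\[
f\circ\phi=\phi\circ\tilde g\qquad\text{and}\qquad\phi(I(g)_\pm)=I(f).
\]
\end{thm}

\begin{cor}[Landing of rays]\label{cor_intro}
For $f$ as in Theorem~\ref{thm_intro}, all dynamic rays land, and $J(f)$ is the union of the dynamic rays and their landing points.
\end{cor}

For strongly postcritically separated maps, these statements are \cite[Theorem~1.4 and Corollary~1.5]{Split}. We do not use the two additional conditions that define those maps. We also recover the finer properties of $\phi$ in \cite[Theorem~6.5]{Split}; see Theorem~\ref{thm_main}.

The proof in \cite{Split} rests on three companion papers. These provide signed addresses and inverse branches along split rays \cite{Comb}, absorbing Cantor bouquets \cite{Abs}, and an expanding orbifold metric, together with a notion of homotopy that allows pieces of rays to be replaced by rectifiable curves \cite{Orb}. We use no result from any of these four papers. Apart from classical facts, we quote only Rempe's conjugacy near infinity, Theorem~\ref{thm_rempe}, which holds for all maps in $\B$.

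Several of the ideas below are borrowed. The model space, the pulling back of a ray along one of its sides, and the boxes and projections of \S\ref{sec_CB} are due to Pardo-Sim\'on \cite{Split,Comb,Abs}. Obtaining $\phi$ as a limit of pullbacks is the scheme of \cite{Rigidity,Mih,Split}. The shrinking of pullbacks of bounded degree goes back to \cite{Mane,CJY}, and to \cite{BM} for entire functions. Measuring size by means of covers in place of an expanding metric is familiar from \cite{HP}. The simplification comes from the counting estimate in Proposition~\ref{prop_tails} and the limit argument in Proposition~\ref{prop_limits}.

\begin{structure}\leavevmode
\begin{itemize}
\item[\S2.] By Koebe's theorem, small connected subsets of $J(f)$ shrink uniformly under pullback. We measure a curve by the number of small pieces into which it can be cut. Pulling back by a fixed iterate roughly halves this number.
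\item[\S3.] We straighten the hairs of $g$, and project $J(g)$ along them onto the set $X_n$ of points whose orbits stay near infinity from time $n$ on.
\item[\S4.] The halving property bounds the number of pieces in any initial part of a ray tail that ends in a given disc. It follows that all rays land.
\item[\S5.] We describe the model space and check three of its properties.
\item[\S6.] On all but countably many hairs, Rempe's conjugacy extends to $X_n$ by path lifting. Composed with the projection, this extension has one-sided limits everywhere, and so defines a continuous map $\phi_n$ on the model space. By \S4, the maps $\phi_n$ converge uniformly.
\end{itemize}
\end{structure}

\subsection*{Basic notation}
We write $D(a,r)$ for an open Euclidean disc, $\D_r:=D(0,r)$ and $\D:=\D_1$. The distance induced on $\C$ by the metric $|dz|/\max\{1,|z|\}$ is denoted by $d$, and $\diam$ always refers to $d$. This distance is complete, and has the same bounded sets as the Euclidean one.

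We use the following classical facts about $f\in\B$. Each iterate $f^n$ is a covering over $\C\setminus P(f)$, and its asymptotic values lie on the orbits of those of $f$. Every point of $J(f)$, with at most one exception, has a backward orbit that is dense in $J(f)$. We have $J(f)=\overline{I(f)}$, by \cite{Ere,EL}. Finally, $|zf'(z)|\geq2|f(z)|$ whenever $|f(z)|$ is large enough, by \cite[Lemma~1]{EL}.

\section{Postcritically separated maps}\label{sec_shrink}

In this section, $f\in\B$ is postcritically separated with bounded criticality. Thus
\begin{equation}\label{eq_discrete}
P(f)\text{ has no accumulation point in }J(f).
\end{equation}
In particular, $P_J$ is countable and $S(f)\cap J(f)$ is finite. An orbit in $J(f)$ cannot pass twice through critical points with the same critical value, as that value would lie on a superattracting cycle. Hence, by bounded criticality, there is an integer $\kappa$ such that
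\begin{equation}\label{eq_degree}
\deg(f^n,z)\leq\kappa\quad\text{for all }z\in J(f)\text{ and }n\geq0.
\end{equation}

\begin{lemma}[Pullbacks of a small disc]\label{lem_disc}
For each $a\in J(f)$ there are $r_a,C_a>0$ with the following property. If $n\geq0$ and $U$ is a component of $f^{-n}(D(a,r_a))$, then there are a conformal isomorphism $h\colon\D\to U$ and $k\leq\kappa$ such that $f^n(h(\zeta))=a+r_a\zeta^k$, and $h\colon\D_{1/2}\to(\C,d)$ is $C_a$-Lipschitz. In particular, if $A\subset\C$ is connected and $0<s\leq1/2$, then
\begin{equation}\label{eq_disc}
f^n(A)\subset D(a,r_as^\kappa)\ \Longrightarrow\ A\subset h(\D_s)\text{ for some such }h,\text{ and }\diam A\leq2C_as.
\end{equation}
\end{lemma}

\begin{proof}
Choose $r_a$ so that $D:=D(a,r_a)$ contains no point of $P(f)\setminus\{a\}$. Then $f^n\colon U\setminus f^{-n}(a)\to D\setminus\{a\}$ is a covering. The asymptotic values of $f^n$ lie in $F(f)$, so $a$ is not one of them. The classification of coverings of a punctured disc therefore provides $h$ and $k$, and $k\leq\kappa$ by \eqref{eq_degree}.

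Fix an escaping point $p$ whose whole orbit avoids $D$. Then $p\notin U$. For $|\zeta|<1/2$, Koebe's $1/4$-theorem on $D(\zeta,1/2)$ gives
\[
|h'(\zeta)|\leq8|h(\zeta)-p|\leq8(1+|p|)\max\{1,|h(\zeta)|\}.
\]
So we may take $C_a:=8(1+|p|)$.
\end{proof}

Expansion near infinity makes this control uniform over the whole Julia set.

\begin{prop}[Uniform shrinking]\label{prop_shrink}
The following hold, where $A$ ranges over the connected subsets of $J(f)$ and $n\geq0$.
\begin{enumerate}
\item\label{item_stable} For each $\epsilon>0$ there is $\delta(\epsilon)>0$ such that $\diam f^n(A)\leq\delta(\epsilon)$ implies $\diam A\leq\epsilon$.
\item\label{item_shrink} There are $\delta_0>0$ and a non-increasing sequence $\omega_n\to0$ such that $\diam f^n(A)\leq\delta_0$ implies $\diam A\leq\omega_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $R_0\geq3$ such that $S(f)\subset\D_{R_0}$ and $|zf'(z)|\geq2|f(z)|$ whenever $|f(z)|\geq R_0$. Put $K:=J(f)\cap\overline{\D}_{3R_0}$. The closed $d$-ball of radius $1$ about a point of $J(f)\setminus K$ lies in $\{|z|>R_0\}$, and the logarithm maps it isometrically to a Euclidean disc. All branches of $f^{-1}$ are defined on this ball, and they are $1/2$-Lipschitz with respect to $d$. Hence
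\begin{equation}\label{eq_half}
\diam f(A)\leq1\ \text{ and }\ f(A)\cap K=\emptyset\quad\Longrightarrow\quad\diam A\leq\tfrac12\diam f(A).
\end{equation}

\ref{item_stable} By \eqref{eq_disc} and the compactness of $K$, there is $\delta\in(0,\min\{1,\epsilon\}]$ for which the implication holds whenever $f^n(A)$ meets $K$. In general, go backwards through the sets $f^n(A),f^{n-1}(A),\dots,A$. By \eqref{eq_half}, their diameters are at most $\delta$ up to and including the first one that meets $K$, and then $\diam A\leq\epsilon$ by the choice of $\delta$. If none of them meets $K$, then $\diam A\leq\delta\leq\epsilon$.

\ref{item_shrink} Cover $K$ by finitely many discs $D(a,r_a4^{-\kappa})$ with $a\in K$. Choose $\eta\in(0,1]$ so that every set of diameter at most $\eta$ that meets $K$ lies in one of them, and put $\delta_0:=\delta(\eta)$. Let $\omega_n\leq\eta$ be the supremum of $\diam A$ over all $A$ with $\diam f^m(A)\leq\delta_0$ for some $m\geq n$.

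Suppose that $\omega_n\not\to0$. Then there are $\epsilon>0$, sets $A_j$ and times $n_j\to\infty$ with $\diam A_j>\epsilon$ and $\diam f^{n_j}(A_j)\leq\delta_0$. By \ref{item_stable},
\[
\delta(\epsilon)<\diam f^m(A_j)\leq\eta\qquad\text{for }0\leq m\leq n_j.
\]
By \eqref{eq_half}, the number of consecutive sets in this list that miss $K$ is bounded independently of $j$. Discard the sets before the first visit to $K$ and after the last one, relabel, and pass to a subsequence. We may then assume that $A_j$ meets $K$, that $\diam A_j>\delta(\epsilon)$, and that $f^{n_j}(A_j)\subset D(a,r_a4^{-\kappa})$ for a fixed $a$, still with $n_j\to\infty$.

Now $A_j\subset h_j(\D_{1/4})$ for maps $h_j$ as in Lemma~\ref{lem_disc}. By the Lipschitz estimate, these maps are uniformly bounded on $\D_{1/2}$. So we may assume that they converge there, locally uniformly, to a holomorphic map $h$. It is non-constant because $\diam A_j>\delta(\epsilon)$. By Rouch\'e's theorem, some neighbourhood $W$ of $h(0)$ lies in $h_j(\D_{1/2})$ for all large $j$, and hence $f^{n_j}(W)\subset D(a,r_a)$. But $h(0)=\lim h_j(0)\in J(f)$, so $W$ contains an escaping point. This is a contradiction.
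\end{proof}

The next notion replaces length. It is finite for all paths, rectifiable or not.

\begin{defn}[Coarse length]
For a path $\gamma\colon[t_0,t_1]\to\C$, let $\ell(\gamma)\geq1$ be the least number of consecutive subpaths of diameter at most $\delta_0$ into which $\gamma$ can be cut.
\end{defn}

\begin{observation}[Properties of coarse length]\label{obs_length}
Clearly $\ell$ is subadditive under concatenation. Fix $N\geq1$ with $\omega_N\leq\delta_0/2$. For every path $\gamma$ in $J(f)$ and every $n\geq0$,
\begin{equation}\label{eq_length}
\diam\gamma\leq\omega_n\,\ell(f^n\circ\gamma)\qquad\text{and}\qquad\ell(\gamma)\leq\frac{\ell(f^N\circ\gamma)+1}{2}.
\end{equation}
To see this, cut $\gamma$ at the same parameters as its image and apply Proposition~\ref{prop_shrink}\ref{item_shrink}. For the second inequality, join the resulting pieces in pairs. Moreover, by uniform continuity, $\ell$ is bounded on the images, under a fixed homeomorphism of $\C$, of the straight segments contained in a fixed bounded set.
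\end{observation}

\section{Cantor bouquets and the conjugacy near infinity}\label{sec_CB}

\begin{defn}[Brushes and bouquets, \cite{AO,BJR}]\label{def_brush}
A \emph{straight brush} is a closed set $B\subset\C$ that is a union of half-lines $\{t+iy:t\geq t_y\}$, its \emph{hairs}, where $t_y\geq0$ and the height $y$ ranges over a dense set of irrationals. Each height $y$ is required to be a limit, both from above and from below, of other heights $y'$ with $t_{y'}\to t_y$. The points $t_y+iy$ are the \emph{endpoints}. A \emph{Cantor bouquet} is the image of a straight brush under a homeomorphism of $\C$.
\end{defn}

From now on, $f$ and $g$ are as in Theorem~\ref{thm_intro}. Let $\psi$ be a homeomorphism of $\C$ taking $J(g)$ to a straight brush $B$. We use $\psi$ as a coordinate on the dynamical plane of $g$. That is, we identify $J(g)$ with $B$ and continue to write $g$ for $\psi\circ g\circ\psi^{-1}$. The hairs are the connected components of $B$. We denote their subsegments by $[z,w]$ and $[z,\infty)$, and write $z<w$ if $z$ lies to the left of $w$ on the same hair.

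For each integer $q\geq1$, consider the box
\[
V_q:=\{z\in B:\Rea z<q,\ |\Ima z|<q\}.
\]
It is bounded and open in $B$, and $z<w\in V_q$ implies $z\in V_q$. As heights are irrational, $\overline{V_q}\setminus V_q$ lies on the vertical line $\{\Rea z=q\}$.

\begin{lemma}[Dynamics on the brush]\label{lem_brush}\leavevmode
\begin{enumerate}
\item\label{item_hairs} The map $g$ takes each hair homeomorphically onto a hair, and so preserves $<$.
\item\label{item_order} If $z\in B$, then $\Ima g(z')-\Ima g(z)$ has the same sign as $\Ima z'-\Ima z$ for all $z'\in B$ sufficiently close to $z$.
\item\label{item_segments} If $n_j\to\infty$, and the segments $A_j\subset B$ and $g^{n_j}(A_j)$ all lie in one bounded set, then the Euclidean length of $A_j$ tends to $0$.
\item\label{item_escape} If $z\in B$ is not an endpoint, then $g^n\to\infty$ uniformly on $[z,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
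\ref{item_hairs} Since $J(g)$ contains no singular value, $g\colon B\to B$ is a covering. It is trivial over each hair, and the sheets are components of $B$.

\ref{item_order} Neither difference changes when $z,z'$ are replaced by $z+1,z'+1$, so assume that $z$ is not an endpoint. Near $z$, the map $g$ is an orientation-preserving homeomorphism. It takes a horizontal segment around $z$ onto a horizontal segment around $g(z)$, from left to right. Hence it takes the upper side to the upper side and the lower side to the lower side.

\ref{item_segments} Disjoint type maps satisfy the assumptions of \S\ref{sec_shrink}. By Observation~\ref{obs_length}, applied to $g$ in its original coordinate, the paths $\psi^{-1}(g^{n_j}(A_j))$ have bounded coarse length, and so $\diam\psi^{-1}(A_j)\to0$. The claim follows since $\psi$ is uniformly continuous on bounded sets.

\ref{item_escape} Otherwise $g^n([z,\infty))$ meets some fixed $V_q$ for infinitely many $n$. For these $n$ we have $g^n([e,z])\subset V_q$, where $e<z$ is the endpoint. This contradicts \ref{item_segments}.
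\end{proof}

In the next statement, which is in the original coordinates, $J_R(f)$ is the set of $z\in J(f)$ with $|f^n(z)|\geq R$ for all $n\geq1$.

\begin{thm}[Conjugacy near infinity, {\cite[Theorem 1.1 and \S3]{Rigidity}}]\label{thm_rempe}
Suppose that $f\in\B$ is quasiconformally equivalent to a map $g$ of disjoint type. Then there are $R,R'>0$ and a quasiconformal homeomorphism $\theta\colon\C\to\C$ such that
\[
\theta\circ g=f\circ\theta\ \text{ on }J_R(g)\qquad\text{and}\qquad J_{R'}(f)\subset\theta(J_R(g))\subset J(f).
\]
\end{thm}

The inclusions are part of the construction in \cite[\S3]{Rigidity}; compare \cite[Theorem~2.1]{ARS}.

\begin{discussion}[The sets $X_n$]
We write $\theta$ also for $\theta\circ\psi^{-1}$. Fix a box $V=V_q$ containing $\psi(J(g)\cap\D_R)$, and set
\[
X_n:=\{z\in B:g^m(z)\notin V\text{ for all }m\geq n\},\qquad X:=X_0.
\]
These sets are closed, and $X_n\subset X_{n+1}=g^{-1}(X_n)$. By Lemma~\ref{lem_brush}\ref{item_hairs} and \ref{item_escape}, each $X_n$ meets each hair in a closed half-line. Their union contains $I(g)$, and hence all points of $B$ that are not endpoints. Fix $Q\geq R'$ with $\theta(V)\subset\D_Q$. Theorem~\ref{thm_rempe} gives
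\begin{gather}
\theta\circ g=f\circ\theta\text{ on }X,\qquad\theta(X)\subset J(f),\label{eq_conj}\\
\{w\in J(f):|f^m(w)|\geq Q\text{ for all }m\geq0\}\subset\theta(X).\label{eq_absorb}
\end{gather}
\end{discussion}

\begin{observation}[Recognizing ray tails]\label{obs_tails}
By definition, a curve $\gamma$ is a ray tail if and only if $f^n\circ\gamma$ is one, for any given $n$. Hence, by Lemma~\ref{lem_brush}, if $u\in B$ is not an endpoint and $\gamma\colon[u,\infty)\to\C$ is a curve with $f^n\circ\gamma=\theta\circ g^n$ for all large $n$, then $\gamma$ is a ray tail of $f$.
\end{observation}

For $z\in B$, let $\pi_n(z)$ be the leftmost point of $X_n\cap[z,\infty)$. Note that $g\circ\pi_{n+1}=\pi_n\circ g$. For $n=0$, this projection and its continuity appear in \cite[\S3]{Abs}.

\begin{prop}[Continuity of the projections]\label{prop_proj}
Each $\pi_n\colon B\to X_n$ is continuous.
\end{prop}

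\begin{proof}
Let $z_j\to z$ in $B$ and put $t:=\Rea\pi_n(z)$. As $X_n$ is closed, $\liminf\Rea\pi_n(z_j)\geq t$. Suppose that $\Rea\pi_n(z_j)>t+2\eta$ along a subsequence, where $\eta>0$. For large $j$, the segment $A_j:=[t+\eta,t+2\eta]+i\Ima z_j$ lies in $[z_j,\infty)$, and its right end is not in $X_n$. So $g^{m_j}(A_j)\subset V$ for some $m_j\geq n$. By Lemma~\ref{lem_brush}\ref{item_segments} the $m_j$ are bounded, and we may assume that they all equal $m$. The limit $A$ of the segments $A_j$ lies in $X_n$, and hence $g^m(A)\subset\overline V\setminus V$. Thus a non-degenerate horizontal segment lies on a vertical line, which is absurd.
\end{proof}

\section{Ray tails and their coarse length}\label{sec_tails}

The following estimate is the core of the proof. It applies to every ray tail, however it turns at the precritical points that it meets.

\begin{prop}[Initial parts of ray tails]\label{prop_tails}
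For each $\rho\geq Q$ there is $L$ such that, for every ray tail $\gamma\colon[0,\infty)\to\C$ of $f$ and all $t\geq0$ and $n\geq0$,
\[
|f^n(\gamma(t))|\leq\rho\quad\Longrightarrow\quad\diam\gamma([0,t])\leq L\omega_n.
\]
\end{prop}

\begin{proof}
Let $\tau(\gamma)$ be the largest $t$ for which the orbit of $\gamma(t)$ meets $\overline\D_\rho$, and put $\tau(\gamma):=0$ if there is no such $t$. This makes sense because only finitely many of the curves $f^m\circ\gamma$, $m\geq0$, meet $\overline\D_\rho$, each for a compact set of parameters. Set
\[
\Lambda(\gamma):=\ell\bigl(\gamma|_{[0,\tau(\gamma)]}\bigr).
\]
It suffices to find $L$ with $\Lambda\leq L$ for all ray tails. Indeed, $|f^n(\gamma(t))|\leq\rho$ implies $t\leq\tau(f^n\circ\gamma)$, and the first inequality in \eqref{eq_length} then gives the result.

Write $\beta:=f^N\circ\gamma$, $\tau:=\tau(\gamma)$ and $\tau':=\tau(\beta)$, so that $\tau'\leq\tau$.

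\begin{Claim}
There is $C\geq1$, independent of $\gamma$, with $\ell(\beta|_{[\tau',\tau]})\leq C$.
\end{Claim}

\begin{proof}[Proof of claim]
We may assume that $\tau'<\tau$. Then the orbit of $\gamma(\tau)$ meets $\overline\D_\rho$ before time $N$, so $\beta(\tau)$ lies in the bounded set $\bigcup_{m=1}^Nf^m(\overline\D_\rho)$. For $t>\tau'$, and by continuity for $t=\tau'$, the orbit of $\beta(t)$ avoids $\D_Q$. By \eqref{eq_absorb}, $\theta^{-1}\circ\beta$ maps $[\tau',\infty)$ into $B$. Being injective and tending to infinity, it runs along a hair from left to right. So $\theta^{-1}(\beta([\tau',\tau]))$ is a horizontal segment whose right end lies in a fixed bounded set. As real parts in $B$ are non-negative, the whole segment lies in a fixed bounded set. The claim follows from the last statement of Observation~\ref{obs_length}.
\end{proof}

By the claim and the second inequality in \eqref{eq_length},
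\[
\Lambda(\gamma)\leq\frac{\ell(\beta|_{[0,\tau]})+1}{2}\leq\frac{\Lambda(f^N\circ\gamma)+C+1}{2}.
\]
Since $\gamma$ escapes uniformly, $\Lambda(f^{kN}\circ\gamma)=1$ for large $k$. Descending induction on $k$ gives $\Lambda(\gamma)\leq C+1=:L$.
\end{proof}

\begin{cor}[All rays land]\label{cor_land}
Every dynamic ray $\gamma\colon(0,\infty)\to\C$ of $f$ lands.
\end{cor}

\begin{proof}
As $d$ is complete, it is enough to show that $\diam\gamma((0,t])$ can be made arbitrarily small. If for infinitely many $n$ there is $t_n$ with $|f^n(\gamma(t_n))|\leq Q$, then $\diam\gamma((0,t_n])\leq L\omega_n\to0$ by Proposition~\ref{prop_tails}. Otherwise, by \eqref{eq_absorb}, there is $n$ such that $\theta^{-1}\circ f^n\circ\gamma$ runs along a hair from left to right. Then $f^n(\gamma(t))$ converges as $t\to0$, and Proposition~\ref{prop_shrink}\ref{item_stable} applies.
\end{proof}

\section{The model space}\label{sec_model}

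For $A\subset B$, write $A_\pm:=A\times\{-,+\}$. As in \cite[\S5]{Split}, give $(\mathbb R\setminus\mathbb Q)\times\{-,+\}$ the topology of the lexicographic order, with $-$ before $+$. The model space $J(g)_\pm=B_\pm$ is a subspace of the product of $[0,\infty)$ with this ordered space. Explicitly, the sets
\[
\{(z',\star)\in B_\pm:|z'-z|<\eta,\ \Ima z'\geq\Ima z,\text{ and }\star=+\text{ if }\Ima z'=\Ima z\},\qquad\eta>0,
\]
form a neighbourhood base at $(z,+)$, and the description at $(z,-)$ is symmetric.

\begin{lemma}[Topology of the model]\label{lem_model}\leavevmode
\begin{enumerate}
\item\label{item_cont} The maps $\tilde g$ and $(z,\ast)\mapsto(\pi_0(z),\ast)$ are continuous on $B_\pm$.
\item\label{item_compact} Every sequence $(z_j,\ast_j)$ in $B_\pm$ with $(z_j)$ bounded has a convergent subsequence.
\item\label{item_dense} If $G$ is the union of all but countably many hairs, then $G_\pm$ is dense in $B_\pm$.
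\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item_cont} This follows from Lemma~\ref{lem_brush}\ref{item_order} and Proposition~\ref{prop_proj}, as $\pi_0$ preserves heights.

\ref{item_compact} Pass to a subsequence such that $z_j\to z\in B$, the sign $\ast_j=\ast$ is constant, and $\Ima z_j-\Ima z$ is always positive, always negative or always zero. It converges to $(z,+)$, $(z,-)$ or $(z,\ast)$, respectively.

\ref{item_dense} Let $z=t+iy\in B$ and $\eta>0$. By Definition~\ref{def_brush}, the set $Y$ of heights $y'\in(y,y+\eta)$ with $t_{y'}<t+\eta$ is non-empty and has no isolated points. So $\overline Y$ is uncountable. As $B$ is closed, it contains $t+\eta+iy'$ for all $y'\in\overline Y$, and one of these points with $y'>y$ belongs to $G$. Hence $(z,+)$ is in the closure of $G_\pm$. The case of $(z,-)$ is symmetric.
\end{proof}

\section{The semiconjugacy}\label{sec_semi}

\begin{discussion}[Lifting along regular hairs]
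Call a hair $H$ \emph{regular} if $\theta(g^n(H)\cap X)$ is disjoint from $P(f)$ for every $n\geq0$, and let $G$ be the union of the regular hairs. Then $g(G)\subset G$. Every other hair contains an iterated preimage under $g$ of a point of the countable set $\theta^{-1}(P_J)$. So only countably many hairs are not regular, and $G_\pm$ is dense in $B_\pm$.

Let $H$ be regular. Then $\theta\circ g^n$ maps the half-line $H\cap X_n$ into $\C\setminus P(f)$, over which $f^n$ is a covering. By \eqref{eq_conj}, $\theta$ is a lift of this map on the smaller half-line $H\cap X$, and so it extends uniquely to a lift on $H\cap X_n$. By uniqueness of lifts, these extensions are compatible for different $n$. We obtain a map $\Theta\colon G\cap\bigcup_nX_n\to J(f)$, continuous on each $H\cap X_n$, with
\begin{equation}\label{eq_Theta}
\Theta=\theta\text{ on }G\cap X,\qquad f^n\circ\Theta=\theta\circ g^n\text{ on }G\cap X_n,\qquad f\circ\Theta=\Theta\circ g.
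\end{equation}
The last identity holds because, on $H\cap X_{n+1}$, both sides are lifts of $\theta\circ g^{n+1}$ under $f^n$, and they agree on $H\cap X$.
\end{discussion}

The next proposition accounts for the splitting of rays.

\begin{prop}[One-sided limits]\label{prop_limits}
For each $n\geq0$, the map $(z,\ast)\mapsto\Theta(\pi_n(z))$ on $G_\pm$ extends to a continuous map $\phi_n\colon B_\pm\to J(f)$.
\end{prop}

\begin{proof}
A map from a dense subset to a metric space extends continuously if it has a limit at every point. By symmetry, it therefore suffices to fix $z\in B$ and show that $\Theta(\pi_n(z'))$ converges as $z'\to z$ through the points $z'\in G$ with $\Ima z'\geq\Ima z$, where $z'=z$ is allowed.

As $P_J$ is countable, we can choose $s>0$ so that $\theta(g^n(\pi_0(z)+s))\notin P(f)$. Put
\[
u:=\pi_n(z),\qquad v:=\pi_0(z)+s,\qquad u':=\pi_n(z'),\qquad v':=\pi_0(z')+s.
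\]
Then $v,v'\in X$, and $u'\to u$ and $v'\to v$ by Proposition~\ref{prop_proj}. The segment $\sigma:=g^n([u,v])$ lies in $X$, so $\theta(\sigma)$ is a compact subset of $J(f)$. Let $\Delta$ be the set of points of the plane that lie on or above the line through $\sigma$, at Euclidean distance less than $\eta$ from $\sigma$. This set is convex. By \eqref{eq_discrete}, if $\eta$ is small, then $E:=\Delta\cap\theta^{-1}(P(f))$ is a finite subset of $\sigma$.

The set $\Delta\setminus E$ is star-shaped and locally path-connected. Hence there is a continuous map $h\colon\Delta\setminus E\to\C$ with
\[
f^n\circ h=\theta\qquad\text{and}\qquad h(g^n(v))=\theta(v).
\]
By \eqref{eq_disc}, the image under $h$ of a punctured half-disc about a point of $E$ has diameter tending to $0$ with the radius. So $h$ extends continuously to $\Delta$.

Now let $z'$ be close to $z$. By Lemma~\ref{lem_brush}\ref{item_order}, the segment $g^n([u',v'])$ lies in $\Delta$, and it avoids $E$ because the hair of $z'$ is regular. Thus $\Theta$ and $h\circ g^n$ are two lifts under $f^n$ of the path $\theta\circ g^n\colon[u',v']\to\C\setminus P(f)$. Their values at $v'$ are both close to $\theta(v)$, and $f^n$ is injective near $\theta(v)$ by the choice of $s$. So the lifts agree at $v'$, and therefore on $[u',v']$. We conclude that
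\[
\Theta(\pi_n(z'))=h(g^n(u'))\longrightarrow h(g^n(u)).\qedhere
\]
\end{proof}

\subsection*{Convergence to the semiconjugacy}
Fix $\rho\geq Q$ with $\theta(g(V))\subset\D_\rho$, and let $L$ be given by Proposition~\ref{prop_tails}.

\begin{lemma}[Uniform Cauchy estimate]\label{lem_cauchy}
For all $m\geq n\geq0$ and $x\in B_\pm$, we have $d(\phi_m(x),\phi_n(x))\leq L\omega_n$.
\end{lemma}

\begin{proof}
By density, we may assume that $x=(z,\ast)$ with $z\in G$, and also that $\pi_m(z)\neq\pi_n(z)$. Take $\pi_m(z)<u<v<\pi_n(z)$. Since $v\in X_m\setminus X_n$, there is a last time $k$ with $g^k(v)\in V$, and $k\geq n$. Then $v\in X_{k+1}$, so
\[
f^{k+1}(\Theta(v))=\theta(g^{k+1}(v))\in\theta(g(V))\subset\D_\rho.
\]
By Observation~\ref{obs_tails}, $\Theta|_{[u,\infty)}$ is a ray tail. Proposition~\ref{prop_tails} gives $d(\Theta(u),\Theta(v))\leq L\omega_{k+1}\leq L\omega_n$. Now let $u\to\pi_m(z)$ and $v\to\pi_n(z)$.
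\end{proof}

We can now prove a more precise form of Theorem~\ref{thm_intro}.

\begin{thm}\label{thm_main}
The maps $\phi_n$ converge uniformly, with respect to $d$, to a continuous map $\phi\colon J(g)_\pm\to J(f)$ with the following properties.
\begin{enumerate}
\item\label{main_conj} $f\circ\phi=\phi\circ\tilde g$, and $\phi(z,\ast)=\theta(z)$ for $z\in X$.
\item\label{main_proper} $\phi(z_j,\ast_j)\to\infty$ if and only if $z_j\to\infty$. Moreover, $\phi^{-1}(I(f))=I(g)_\pm$.
\item\label{main_onto} $\phi$ is surjective.
\item\label{main_rays} For each hair $H$ and sign $\ast$, the map $\phi$ takes $H\times\{\ast\}$ homeomorphically onto a closed set consisting of a dynamic ray and its landing point.
\item\label{main_fibres} Each point of $I(f)$ has at most $2\kappa$ preimages under $\phi$.
\end{enumerate}
\end{thm}

\begin{proof}
The limit exists and is continuous by Proposition~\ref{prop_limits} and Lemma~\ref{lem_cauchy}.

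\ref{main_conj} By \eqref{eq_Theta}, the identities $f\circ\phi_{n+1}=\phi_n\circ\tilde g$ and $\phi_n(\pi_0(z),\ast)=\theta(\pi_0(z))$ hold on $G_\pm$. By density and Lemma~\ref{lem_model}\ref{item_cont}, they hold on $B_\pm$. Letting $n\to\infty$ proves \ref{main_conj}. In particular,
\begin{equation}\label{eq_lift}
f^n(\phi(z,\ast))=\theta(g^n(z))\qquad\text{for all }z\in X_n.
\end{equation}

\ref{main_proper} We have $\phi_0(z,\ast)=\theta(\pi_0(z))$, and $d(\phi,\phi_0)\leq L\omega_0$. The map $\pi_0$ is continuous on the closed set $B$, and $|\pi_0(z)|\geq|z|$. So a sequence $\phi(z_j,\ast_j)$ is bounded exactly when $(z_j)$ is. Applying this to subsequences gives the first claim. The second follows by applying the first to orbits.

\ref{main_onto} The image of $\phi$ is closed, by \ref{main_proper} and Lemma~\ref{lem_model}\ref{item_compact}. Choose $z\in G\cap X$, not an endpoint, such that the backward orbit of $\theta(z)$ is dense in $J(f)$. It suffices to show that every $b\in f^{-n}(\theta(z))$, $n\geq0$, lies in the image.

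The ray tail $s\mapsto\theta(z+s)$ avoids $P(f)$, so it lifts under $f^n$ to a ray tail $\beta$ with $\beta(0)=b$. For large $s$, the orbit of $\beta(s)$ avoids $\D_Q$. By \eqref{eq_absorb}, we then have $\beta(s)=\theta(v)$ for some $v\in X$, and $g^n(v)=z+s$ by \eqref{eq_conj}. Let $u$ be the point on the hair of $v$ with $g^n(u)=z$. By \eqref{eq_lift}, $\phi(\cdot,+)$ maps $[u,v]$ to a lift of $\theta([z,z+s])$ that ends at $\beta(s)$. By uniqueness of lifts, $\phi(u,+)=b$.

\ref{main_rays} Let $e$ be the endpoint of $H$, and put $\Gamma:=\phi(\cdot,\ast)|_H$. By \eqref{eq_lift}, $\Gamma$ is injective on each $H\cap X_n$, and hence on $H\cap I(g)\supset H\setminus\{e\}$. If $e\notin I(g)$, then $e$ is the only point of $H$ with a non-escaping image. So $\Gamma$ is injective. By \ref{main_proper}, it is a homeomorphism onto a closed set. By Observation~\ref{obs_tails}, $\Gamma|_{[u,\infty)}$ is a ray tail for each $u>e$.

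It remains to see that $\Gamma|_{H\setminus\{e\}}$ is maximal. If not, then $\Gamma(H)$ is a proper subarc of a ray tail $\gamma$, and in particular $e\in I(g)$. For large $n$, we have $H\subset X_n$, and $f^n\circ\gamma$ lies in $\theta(X)$ by \eqref{eq_absorb}. Then $\theta^{-1}\circ f^n\circ\gamma$ is an injective curve in $B$ that properly contains the hair $g^n(H)$. This is impossible, as hairs are components of $B$.

\ref{main_fibres} Suppose that $\phi$ maps the distinct points $(z_1,+),\dots,(z_k,+)$ to $w\in I(f)$. By symmetry, it suffices to show that $k\leq\kappa$. The $z_i$ escape, so they all lie in some $X_n$. By \eqref{eq_lift}, they have a common image $\zeta\in X$ under $g^n$. By density of $G_\pm$ and continuity of $\pi_0$, there are points $\zeta'\in G\cap X$ arbitrarily close to $\zeta$ with $\Ima\zeta'\geq\Ima\zeta$. Let $z_i'$ be the preimage of $\zeta'$ under $g^n$ near $z_i$. By Lemma~\ref{lem_brush}\ref{item_order}, $(z_i',+)\to(z_i,+)$ as $\zeta'\to\zeta$. So the points $\phi(z_i',+)$ are close to $w$, and $f^n$ maps all of them to $\theta(\zeta')$.

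These $k$ points are distinct. Indeed, $\phi(\cdot,+)$ maps each $[z_i',\infty)$ to a lift of the curve $\theta([\zeta',\infty))\subset\C\setminus P(f)$. The $z_i'$ lie on different hairs, and $\phi(\cdot,+)=\theta$ is injective on $X$. So the lifts differ near infinity, and hence have different starting points. Therefore $k\leq\deg(f^n,w)\leq\kappa$.
\end{proof}

\begin{remark}
Put $\gamma^n_{(H,\ast)}:=\phi((H\cap X_n)\times\{\ast\})$. These curves increase with $n$, starting from $\theta(H\cap X)$ for both signs, and $f$ maps $\gamma^{n+1}_{(H,\ast)}$ bijectively onto $\gamma^n_{(g(H),\ast)}$. Their unions over $n$ cover $I(f)$, and have the sets in Theorem~\ref{thm_main}\ref{main_rays} as their closures. In this way the \emph{canonical rays} of \cite[\S2]{Split} are recovered from the semiconjugacy.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_intro}]
Combine parts \ref{main_conj}, \ref{main_proper} and \ref{main_onto} of Theorem~\ref{thm_main}.
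\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_intro}]
All dynamic rays land by Corollary~\ref{cor_land}. The rays and their landing points lie in $\overline{I(f)}=J(f)$, and they cover it by parts \ref{main_onto} and \ref{main_rays} of Theorem~\ref{thm_main}.
\end{proof}

\begin{thebibliography}{RRRS11}

\bibitem[AO93]{AO} J.~M. Aarts and L.~G. Oversteegen, \emph{The geometry of Julia sets}, Trans. Amer. Math. Soc. \textbf{338} (1993), 897--918.

\bibitem[ARS22]{ARS} M.~Alhamed, L.~Rempe and D.~Sixsmith, \emph{Geometrically finite transcendental entire functions}, J. Lond. Math. Soc. \textbf{106} (2022); arXiv:2003.08884.

\bibitem[BJR12]{BJR} K.~Bara\'nski, X.~Jarque and L.~Rempe, \emph{Brushing the hairs of transcendental entire functions}, Topology Appl. \textbf{159} (2012), 2102--2114.

\bibitem[BM02]{BM} W.~Bergweiler and S.~Morosawa, \emph{Semihyperbolic entire functions}, Nonlinearity \textbf{15} (2002), 1673--1684.

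\bibitem[CJY94]{CJY} L.~Carleson, P.~W. Jones and J.-C. Yoccoz, \emph{Julia and John}, Bol. Soc. Brasil. Mat. \textbf{25} (1994), 1--30.

\bibitem[EL92]{EL} A.~Eremenko and M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[Ere89]{Ere} A.~Eremenko, \emph{On the iteration of entire functions}, Banach Center Publ. \textbf{23} (1989), 339--345.

\bibitem[GM93]{GM} L.~R. Goldberg and J.~Milnor, \emph{Fixed points of polynomial maps. Part II. Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 51--98.

\bibitem[HP09]{HP} P.~Ha\"{\i}ssinsky and K.~M. Pilgrim, \emph{Coarse expanding conformal dynamics}, Ast\'erisque \textbf{325} (2009).

\bibitem[Ma\~n93]{Mane} R.~Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. \textbf{24} (1993), 1--11.

\bibitem[Mih12]{Mih} H.~Mihaljevi\'c-Brandt, \emph{Semiconjugacies, pinched Cantor bouquets and hyperbolic orbifolds}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4053--4083.

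\bibitem[Par21]{Comb} L.~Pardo-Sim\'on, \emph{Combinatorics of criniferous entire maps with escaping critical values}, Conform. Geom. Dyn. \textbf{25} (2021), 51--78.

\bibitem[Par22a]{Abs} L.~Pardo-Sim\'on, \emph{Criniferous entire maps with absorbing Cantor bouquets}, Discrete Contin. Dyn. Syst. \textbf{42} (2022); arXiv:2010.09845.

\bibitem[Par22b]{Orb} L.~Pardo-Sim\'on, \emph{Orbifold expansion and entire functions with bounded Fatou components}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:1905.07269.

\bibitem[Par23]{Split} L.~Pardo-Sim\'on, \emph{Splitting hairs with transcendental entire functions}, Int. Math. Res. Not. IMRN (2023); arXiv:1905.03778. Statement numbers refer to the arXiv version.

\bibitem[Rem09]{Rigidity} L.~Rempe, \emph{Rigidity of escaping dynamics for transcendental entire functions}, Acta Math. \textbf{203} (2009), 235--267.

\bibitem[RRRS11]{RRRS} G.~Rottenfu{\ss}er, J.~R\"uckert, L.~Rempe and D.~Schleicher, \emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. \textbf{173} (2011), 77--125.

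\end{thebibliography}

\end{document}
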